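\documentclass[journal,a4paper]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Zpr}{{\mathbb Z}_{p^r}}
\newcommand{\A}{{\mathcal A}_p}
\newcommand{\C}{{\mathcal C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{A short proof of trellis minimality\\ for convolutional ring encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider convolutional codes over $\Zpr$ whose code sequences are
Laurent series. Kuijper and Pinto proved that the controller canonical
trellis of a minimal $p$-encoder is a minimal trellis, so that the
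least possible number of states is $p^\gamma$, where $\gamma$ is the
sum of the row degrees of the encoder. In this paper we give a short
proof of their theorem that starts from the definitions. We exhibit
$p^\gamma$ code sequences, no two of which can share a state at time
$0$ in any trellis for the code. The nonlinearity of the input set
causes no difficulty, because the inputs that we add have disjoint
supports. The proof needs no canonical trellis, no state space
matrices and no structure theory of reduced $p$-bases.
\end{abstract}

\section{Introduction}\label{sec_intro}
Minimal trellises of convolutional codes over finite groups have been
studied extensively, since the cost of Viterbi decoding grows with the
number of states. The general theory~\cite{wil88,forneyT93,loeligerM96}
builds such a trellis from the code sequences. A code is normally
given by a polynomial matrix, however, and one would like to read a
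minimal trellis off that matrix. Over a field this is classical: the
shift register of a left prime, row reduced encoder is
minimal~\cite{forney70}. Over the ring $\Zpr$, with $p$ prime and
$r\geq 1$, the corresponding theorem is due to Kuijper and
Pinto~\cite{kuijperP09}. They replace encoders by ``$p$-encoders'',
whose inputs are restricted to the digits $0,1,\ldots,p-1$, and show
that the shift register of a ``minimal $p$-encoder'' is a minimal
trellis. In this paper we give a simpler proof of that theorem, in its
full generality.

We work in the setting of~\cite{kuijperP09}. A sequence $c$ that
vanishes for all sufficiently negative times is identified with the
Laurent series $\sum_t c(t)z^t$, and $\supp c$ is the set of times $t$
with $c(t)\neq0$. A {\em convolutional code} of length $n$ is a set
\begin{equation}\label{eq_code}
\C=\{\, wG \mid w\in\Zpr^k((z)) \,\},
\end{equation}
where $G\in\Zpr^{k\times n}[z]$. In particular, $\C$ is shift-invariant
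and closed under subtraction. It is shown in~\cite{kuijperP09} that
every code with a noncatastrophic $p$-encoder has a minimal
$p$-encoder, and it is conjectured there that every code has one. A
preprint of El Oued~\cite{eloued25} answers the conjecture
affirmatively. We need neither existence result, as the theorem
concerns a given minimal $p$-encoder.

The only earlier proof of the theorem that we know of
is~\cite[App.~B]{kuijperP09}. It maps the register states onto the
states of the canonical trellis, whose minimality is quoted
from~\cite{wil88}. Injectivity of this map is obtained in three stages:
a block Toeplitz argument for past inputs, a backward induction on
future states, and an argument about the observability matrix. These
stages use uniqueness of digit expansions for three auxiliary matrices,
and for this they draw on the theory of $p$-bases
in~\cite{vaziraniSR96,kuijperPP07}.

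Our proof replaces these stages by one identity. Consider inputs $u$
and $v$ of a minimal $p$-encoder $E$ that consist only of the digits
stored in the register at time $0$. If their code sequences share a
state at time $0$ in some trellis, then splicing the two paths gives
\[
uE=(a+v+b)E ,
\]
where the input $a$ has left the register by time $0$ and the input $b$
has not yet entered it. As $a$, $v$ and $b$ occupy disjoint positions,
their sum produces no carries and is again a digit input. Uniqueness of
digit expansions, needed only for $E$ itself, then gives $u=v$.

The ingredients have a history. The closest argument is
Forney's~\cite{forney11} for linear systems over a field. He divides
the generators into past, active and future ones, and observes that the
active ones form a basis of the quotient space that serves as minimal
state space. Related treatments are~\cite{kschischangS95} for block
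codes over fields, \cite{vaziraniSR96} for block codes over $\Zpr$,
and~\cite{forneyT93} for group codes. We borrow this division. Our
argument can be read as a digit version of Forney's, in which the
active combinations need not form a group (see
Example~\ref{ex_carry}). Bounding the number of states by splicing
paths is the ``fooling set'' method of automata
theory~\cite{birget92,glaisterS96}, and the concatenation of two finite
code sequences also occurs in~\cite[App.~B]{kuijperP09}. Our
contribution is to combine these ideas so that carries have to be
handled only once.

\section{Preliminaries}\label{sec_prelim}
Let $\A=\{0,1,\ldots,p-1\}\subset\Zpr$ be the set of {\em digits}, and
let $\A[z]$ be the set of polynomials whose coefficients are digits.
The following notions were introduced in~\cite{vaziraniSR96} for
constant vectors and in~\cite{kuijperPP07} for polynomial vectors.

\begin{definition}
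Let $e_1,\ldots,e_\kappa\in\Zpr^n[z]$. A sum $\sum_i d_ie_i$ with all
$d_i\in\A[z]$ is a {\bf $\boldsymbol p$-linear combination}. The
vectors are {\bf $\boldsymbol p$-linearly independent} if such a sum
vanishes only when all $d_i$ vanish. They form a
{\bf $\boldsymbol p$-generator sequence} if $pe_\kappa=0$ and, for
$i<\kappa$, the vector $pe_i$ is a $p$-linear combination of
$e_{i+1},\ldots,e_\kappa$.
\end{definition}

Throughout, $E\in\Zpr^{\kappa\times n}[z]$ is a matrix with nonzero rows
\[
e_i=\sum_{\ell=0}^{\delta_i}e_{i,\ell}z^\ell ,\qquad
e_{i,\delta_i}\neq0 .
\]
Thus $\delta_i$ is the {\em degree} of $e_i$, and $e_{i,\delta_i}$ is
its {\em leading coefficient vector}. We put
$\gamma=\delta_1+\cdots+\delta_\kappa$. An {\em input} is a Laurent
series $u=(u_1,\ldots,u_\kappa)$ whose coefficients $u_i(t)$ are all
digits, and $\U$ denotes the set of inputs. The output of $u$ at time
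$t$ is
\begin{equation}\label{eq_output}
(uE)(t)=\sum_{i=1}^\kappa\sum_{\ell=0}^{\delta_i}u_i(t-\ell)\,e_{i,\ell}.
\end{equation}

We need two elementary lemmas. They are the uniqueness of $p$-expansions
and the $p$-predictable degree property of~\cite{kuijperPP07}, and we
prove both in full.

\begin{lemma}\label{lemma_unique}
Let the rows of $E$ be a $p$-linearly independent $p$-generator
sequence. If $u,v\in\U$ have finite support and $uE=vE$, then $u=v$.
\end{lemma}
\begin{IEEEproof}
After multiplying by a power of $z$, we may assume that $u$ and $v$ are
polynomial. Suppose that $i$ is the first index with $u_i\neq v_i$.
Then
\[
\sum_{j\geq i}(u_j-v_j)e_j=0 ,
\]
and $u_i-v_i\not\equiv0 \pmod p$, because distinct digits are
incongruent. For $j=i,\ldots,\kappa$ in turn, write the current
coefficient of $e_j$ as $d_j+pq_j$, with $d_j\in\A[z]$ and
$q_j\in\Zpr[z]$, and carry: rewrite $q_j(pe_j)$ as a combination of
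the later rows, or as zero if $j=\kappa$. This does not affect the
earlier rows. We end with $\sum_{j\geq i}d_je_j=0$, where
$d_i\equiv u_i-v_i\not\equiv0\pmod p$. This contradicts $p$-linear
independence.
\end{IEEEproof}

\begin{lemma}\label{lemma_degree}
Let the leading coefficient vectors of the rows of $E$ be $p$-linearly
independent. If $a\in\U$ has finite support and
$\supp aE\subset(-\infty,0)$, then $a_i(t)=0$ whenever
$t\geq-\delta_i$.
\end{lemma}
\begin{IEEEproof}
We may assume $a\neq0$. Let $m$ be the largest value of $t+\delta_i$
for which $a_i(t)\neq0$. By~(\ref{eq_output}),
\[
(aE)(m)=\sum_i a_i(m-\delta_i)\,e_{i,\delta_i}.
\]
This $p$-linear combination is nontrivial, hence nonzero. Therefore
$m<0$.
\end{IEEEproof}

\section{The trellis of a minimal $p$-encoder}\label{sec_main}
A {\em trellis} consists of a state set $S$, containing a zero state
$0$, and sets of {\em branches} $K_t\subset S\times\Zpr^n\times S$ for
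$t\in\Z$. A {\em path} is a sequence of branches
$(s(t),c(t),s(t+1))\in K_t$, $t\in\Z$, and $c$ is its {\em label}. We
consider only paths that {\em start at the zero state}, meaning that
the branch is $(0,0,0)$ for all sufficiently negative $t$. The trellis
{\em represents} $\C$ if the labels of these paths are exactly the
elements of $\C$. It is {\em minimal} if no trellis that represents
$\C$ has fewer states. A trellis is not required to be linear,
time-invariant or deterministic.

\begin{definition}[\cite{kuijperP09}]\label{def_encoder}
The matrix $E$ is a {\bf $\boldsymbol p$-encoder} for $\C$ if its rows
are a $p$-linearly independent $p$-generator sequence and
$\C=\{uE\mid u\in\U\}$. It is a {\bf minimal $\boldsymbol p$-encoder}
if it also has the following properties, for all $u\in\U$ and $N\in\Z$:
\begin{enumerate}
\item {\em delay-free}: $\supp uE\subset[N,\infty)$ implies
$\supp u\subset[N,\infty)$;
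\item {\em noncatastrophic}: if $\supp uE$ is finite, then so is
$\supp u$;
\item {\em reduced}: the leading coefficient vectors of its rows are
$p$-linearly independent.
\end{enumerate}
In that case $\gamma$ is called the {\bf $\boldsymbol p$-degree} of $\C$.
\end{definition}

\begin{definition}[\cite{kuijperP09}]\label{def_trellis}
The {\bf controller canonical trellis} of $E$ has state set
$\A^\gamma$. We write a state as $s=(s_{i,\ell})$, with
$1\leq i\leq\kappa$ and $1\leq\ell\leq\delta_i$. At every time, each
state $s$ and each $x\in\A^\kappa$ give a branch $(s,y,s')$, where
\begin{equation}\label{eq_branch}
y=\sum_{i=1}^\kappa\sum_{\ell=0}^{\delta_i}s_{i,\ell}\,e_{i,\ell},
\qquad s'_{i,\ell}=s_{i,\ell-1},
\end{equation}
with the convention $s_{i,0}:=x_i$.
\end{definition}

Equations~(\ref{eq_branch}) are the equations $y=sC+xD$ and $s'=sA+xB$
of the controller canonical realization $(A,B,C,D)$, written out in
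coordinates. We can now state the main theorem of~\cite{kuijperP09}.

\begin{theorem}\label{thm_min}
If $E$ is a minimal $p$-encoder for a convolutional code $\C$ over
$\Zpr$, then its controller canonical trellis represents $\C$ and is
minimal. Hence the least number of states of a trellis that represents
$\C$ is $p^\gamma$.
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app_upper} verifies that this trellis, which has
$p^\gamma$ states, represents $\C$. Appendix~\ref{app_lower} shows that
every trellis that represents $\C$ has at least $p^\gamma$ states.
\end{IEEEproof}

In particular, $\gamma$ does not depend on the choice of $E$. The same
proof also counts branches, in parallel with the result on transition
spaces over fields in~\cite{forney11}.

\begin{corollary}\label{cor_branch}
Under the hypothesis of Theorem~\ref{thm_min}, every trellis that
represents $\C$ has at least $p^{\gamma+\kappa}$ branches at each time.
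The controller canonical trellis attains this bound.
\end{corollary}
\begin{IEEEproof}
See the end of Appendix~\ref{app_lower}.
\end{IEEEproof}

The first example below shows why our proof avoids subtracting inputs.
The second shows that Lemma~\ref{lemma_unique} cannot be dispensed with.

\begin{example}\label{ex_carry}
Over $\Z_4$, take from~\cite[Sect.~III]{kuijperP09} the minimal
$p$-encoder
\[
E=\begin{bmatrix}
1+z^2&1&0\\ 2&2+2z&z\\ 2z&2&1\\ 0&0&2
\end{bmatrix},
\]
for which $\gamma=4$. The proof separates the $16$ code sequences that
are combinations of $z^{-2}e_1$, $z^{-1}e_1$, $z^{-1}e_2$ and
$z^{-1}e_3$ with coefficients $0$ and $1$. These do not form a group.
Indeed,
\[
-z^{-1}e_1=z^{-1}e_1+z^{-1}e_2+e_3+e_4 ,
\]
so a subtraction at time $-1$ creates input digits at time $0$.
\end{example}

\begin{example}
Over $\Z_4$, let $E$ have three rows, each equal to $[\,1\;\;z\,]$. The
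sum of three binary digits takes every value in $\Z_4$, and it vanishes
only if all three digits do. Hence $E$ meets every requirement of
Definition~\ref{def_encoder} for the code generated by $[\,1\;\;z\,]$,
except that its rows are not a $p$-generator sequence. Here
$p^\gamma=8$, whereas a register that stores one element of $\Z_4$
represents the code with $4$ states.
\end{example}

\section{Conclusions}\label{sec_con}
We have derived the theorem of Kuijper and Pinto directly from the
definitions. Each of the three properties of a minimal $p$-encoder is
used once, to locate the support of an input, and the $p$-generator
property is used once, in Lemma~\ref{lemma_unique}.

Of the digits we used only that they include $0$ and represent each
residue class modulo $p$ exactly once. The proof therefore applies
unchanged to any finite commutative chain ring, with a generator of the
maximal ideal in the role of $p$. The least number of states is then
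$q^\gamma$, where $q$ is the size of the residue field.

\appendices
\section{}\label{app_upper}
In this appendix we make the routine check that the controller
canonical trellis of a $p$-encoder $E$ represents $\C$.

Let $u\in\U$. At time $t$ take $x=u(t)$ and the state
\begin{equation}\label{eq_state}
s_{i,\ell}(t)=u_i(t-\ell).
\end{equation}
By~(\ref{eq_output}) and~(\ref{eq_branch}), this gives a path that
starts at the zero state and has label $uE$.

Conversely, take a path whose branches are $(0,0,0)$ for $t<N$. Put
$u(t)=0$ for $t<N$. For $t\geq N$, let $u(t)\in\A^\kappa$ be a vector
$x$ that produces the branch at time $t$. Then $u\in\U$.
Equation~(\ref{eq_state}) holds for $t\leq N$, where both sides vanish,
and it follows for all later $t$ from~(\ref{eq_branch}). So the label
of the path is $uE\in\C$.

\section{}\label{app_lower}
In this appendix we prove the lower bounds.

\begin{IEEEproof}[Proof of the lower bound in Theorem~\ref{thm_min}]
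Call the position $(i,t)$ of the digit $u_i(t)$
\[
\begin{array}{ll}
\textit{past}   & \text{if } t<-\delta_i,\\
\textit{active} & \text{if } -\delta_i\leq t<0,\\
\textit{future} & \text{if } t\geq0 .
\end{array}
\]
Call an input past, active or future if all its nonzero digits are in
positions of that kind. There are $\gamma$ active positions, and hence
$p^\gamma$ active inputs.

Take any trellis that represents $\C$, and for each active input $u$
choose a path with label $uE$. It suffices to show that these paths are
in distinct states at time $0$. So suppose that the paths of $u$ and
$v$ are in the same state at time $0$. Follow the path of $u$ up to
that state and the path of $v$ from there on. The result is a path that
starts at the zero state. Its label $c$ therefore lies in $\C$, and it
agrees with $uE$ for $t<0$ and with $vE$ for $t\geq0$. Since $\C$ is
closed under subtraction, there are inputs $a$ and $b$ with
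\[
aE=c-vE ,\qquad bE=uE-c .
\]

The sequences $aE$ and $bE$ have finite support, contained in
$(-\infty,0)$ and $[0,\infty)$, respectively. As $E$ is
noncatastrophic, $a$ and $b$ have finite support. As $E$ is reduced,
$a$ is past by Lemma~\ref{lemma_degree}. As $E$ is delay-free, $b$ is
future. Thus $a$, $v$ and $b$ occupy disjoint positions, and so
$a+v+b$ is again an input. It satisfies
\[
(a+v+b)E=uE .
\]
Lemma~\ref{lemma_unique} gives $a+v+b=u$, and comparing the active
positions gives $v=u$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor_branch}]
Since $\C$ is shift-invariant, it suffices to consider time $0$. Repeat
the proof above, now counting the $\kappa$ positions $(i,0)$ as active
instead of future. Suppose that the paths of $u$ and $v$ share their
branch at time $0$. Then they share their state at time $0$, and
moreover $c(0)=(vE)(0)=(uE)(0)$. Hence $\supp bE\subset[1,\infty)$, so
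$b$ is future in the new sense, and $u=v$ follows as before. This gives
$p^{\gamma+\kappa}$ distinct branches. By
Definition~\ref{def_trellis}, the controller canonical trellis has at
most that many.
\end{IEEEproof}

\end{document}
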